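\documentclass[11pt]{article}

\usepackage{latexsym,geometry}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eps{\epsilon}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Conj}[Def]{Conjecture}

\begin{document}

\title{Synchronization and Failure of Phase Locking in Populations of Quadratic Integrate-and-Fire Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite populations of identical integrate-and-fire oscillators with all-to-all pulse coupling. When the vector field is monotone, the long-time behavior obeys a dichotomy: either almost every trajectory synchronizes, or the oscillators form groups that fire in turn at equal intervals. The same dichotomy has been conjectured for the quadratic integrate-and-fire model, whose field is not monotone. We settle this conjecture. The synchronization half is true, for every population size and every pulse of either sign. The phase-locking half is false in populations of four or more oscillators: the phase-locked state can coexist with an attracting cycle whose firing intervals are unequal. For an arbitrary $C^2$ field in the synchronizing regime, we also bound the number of surviving groups independently of the population size. The proofs rely on the fact that the firing map shifts the gaps between consecutive groups.
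\end{abstract}

\section{Introduction}
Whether a population of interacting oscillators ends up firing in unison is a basic question about collective dynamics. A standard setting is Peskin's integrate-and-fire model \cite{P75}. Each unit obeys $\dot x=F(x)$ until it reaches a threshold $b$. It is then reset to $a$ and shifts all other states by a pulse $\eps$. For excitatory pulses and decreasing $F$, Mirollo and Strogatz proved that almost every trajectory synchronizes \cite{MS90}. For increasing $F$, Mauroy and Sepulchre proved convergence to a phase-locked state, in which groups of oscillators fire in turn at equal intervals \cite{MS08}. Inhibition exchanges the two behaviors.

Monotonicity fails for the quadratic integrate-and-fire (QIF) model $F(x)=x^2+S$, which is the normal form of a type I neuron near the onset of firing \cite{EK86}. For two QIF oscillators the dichotomy persists, and the outcome is decided by comparing $F(a)$ with $F(b)$. On the basis of this fact, of linear analysis and of simulations, Mauroy, Sepulchre and their co-authors conjectured that it persists in every finite population \cite{MHMS10,M11,MSS12}.

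To our knowledge, neither half of this conjecture had been decided. The closest result is due to Aeyels and Wylleman \cite{AW14}. They obtain synchronization for weak pulses under a condition on the phase response curve, and they translate this condition into restrictions on the QIF parameters. The global results in \cite{MS13} concern a continuum of oscillators with a monotone response. For other non-monotone models, the sign of $F(a)-F(b)$ governs the short-wavelength stability of phase-locked states \cite{CPT09}, and stable two-group states can occur \cite{LY12}.

Here we prove the synchronization half, with no restriction on the thresholds, the pulse or the population size (Theorem \ref{SYNC}). We disprove the phase-locking half, for both signs of the pulse, by constructing attractors that are not phase-locked (Theorem \ref{COUNTER}). We also show that part of the Mirollo--Strogatz theorem needs no assumption on the shape of $F$. For $\eps>0$, the inequality $F(a)>F(b)$ alone forces almost every population to collapse into a number of groups that is bounded in terms of $F$ (Theorem \ref{BOUNDED}).

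Our proofs have a point in common with the analysis of degrade-and-fire oscillators by Blumenthal and Fernandez \cite{BF14}. They list the groups in firing order and pass to differences of consecutive levels. The firing map then becomes a shift with one new entry, {\sl i.e.}\ a companion matrix, and arbitrary products of these matrices are controlled by the ratios of consecutive coefficients. Our firing map has a similar shift structure. In our case the individual ratios lie on both sides of 1, but in suitable products of gaps they cancel. What remains compares the gap created at the reset with the gap destroyed at the threshold. One such product gives synchronization, and a second one gives the stability of the counterexamples.

Three ideas are borrowed. The exclusion of trajectories by volume expansion is from \cite{MS90}. Products of gaps and cross-ratios are familiar from the theory of identical phase oscillators \cite{WS94,MMS09}. That weak damping turns elliptic cycles into attractors is a well-known source of multistability \cite{FGHY96}.

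Section \ref{S-DEF} defines the model and states the conjecture. Section \ref{S-BASIC} establishes the gap identities. Sections \ref{S-SYNC} and \ref{S-LOCK} treat the two regimes, and section \ref{S-CONCL} lists the questions that remain. The arithmetic for the counterexamples is in Appendix \ref{S-CYCLES}.

\section{Definitions}\label{S-DEF}
Let $a<b$, let $F$ be a positive $C^2$ function on $[a,b]$, and let $\eps\neq 0$. A population consists of $N$ oscillators with states in $[a,b)$. Oscillators with the same state form a {\bf group}. The evolution rules are the following.
\begin{itemize}
\item[$\bullet$] Between firings, every state obeys $\dot x=F(x)$. We denote the flow by $R_t$, and the travel time from $a$ to $b$ by $T$.
\item[$\bullet$] A group that reaches $b$ {\bf fires} and is reset to $a$.
\item[$\bullet$] At that instant, every other state $x$ jumps to $x+\eps$ if $x+\eps\in(a,b)$. Otherwise it is set to $a$, and we say that it is {\bf absorbed} by the firing group.
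\end{itemize}
As in \cite{MS90,MS08}, a firing produces a single pulse $\eps$, whatever the size of the group and the number of absorptions. Groups never split. A trajectory is {\bf phase-locked} if no absorption occurs and all intervals between consecutive firings are equal. ``Almost every'' refers to Lebesgue measure on $[a,b)^N$.

\begin{Conj}\label{CONJ}
Let $F(x)=x^2+S$ with $S>0$, and let $N\geq 2$.

\noindent
{\rm (i)} If $\eps(F(a)-F(b))>0$, then almost every trajectory consists of a single group after finitely many firings.

\noindent
{\rm (ii)} If $\eps(F(a)-F(b))<0$, then almost every trajectory converges to a phase-locked one.
\end{Conj}
We call (i) the {\bf synchronizing regime} and (ii) the {\bf clustering regime}. For the QIF field, they correspond to $\eps(a+b)<0$ and $\eps(a+b)>0$ respectively. The excitatory case $\eps>0$ is the classical one. We have stated (ii) in its weakest form, so a counterexample must have a basin of positive measure.

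\section{Basic features of the firing map}\label{S-BASIC}

\subsection{The firing map}
Immediately after a firing, a population of $m\geq 2$ groups has one group at $a$. The others are described by a point of
\[
X_m=\{x=(x_1,\dots,x_{m-1})\ :\ a<x_1<\dots<x_{m-1}<\min\{b,b+\eps\}\}.
\]
We set $x_0=a$ and $x_m=b+\eps$. The latter is where the firing group would be if it had received its own pulse instead of being reset. The next firing occurs after the time $t\in(0,T)$ defined by $R_tx_{m-1}=b$. The {\bf firing map} $H:x\mapsto x'$ is given by
\[
x'_{k+1}=R_tx_k+\eps,\qquad k=0,\dots,m-2,
\]
and this formula also holds for $k=m-1$. If $x'\in X_m$, then $x'$ is the next state. Otherwise, the next state is obtained by deleting the coordinates of $x'$ that lie outside $(a,b)$. Let $\Omega_m$ be the set of $x\in X_m$ whose iterates all belong to $X_m$, and let
\[
r_k=\frac{F(R_tx_k)}{F(x_k)},\qquad k=0,\dots,m-1,
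\]
be the derivative of $R_t$ at $x_k$.

\begin{Lem}\label{DET}
The map $H$ is a diffeomorphism from $X_m$ onto an open subset of $\R^{m-1}$, and
\[
|\det DH(x)|=\frac{F(a)}{F(b)}\prod_{k=0}^{m-1}r_k.
\]
\end{Lem}
{\sl Proof.} The coordinate $x'_1$ determines $t$, hence $x_{m-1}$, and then the other coordinates of $x$. So $H$ is injective. The coordinate $x'_1$ depends on $x_{m-1}$ only, with derivative
\[
-\frac{F(R_ta)}{F(x_{m-1})}=-\frac{F(a)}{F(b)}r_0r_{m-1}.
\]
For $1\leq k\leq m-2$, the coordinate $x'_{k+1}$ depends on $x_k$ and $x_{m-1}$ only, and its derivative with respect to $x_k$ is $r_k$. The formula follows. \hfill $\Box$
\medskip

The link with \cite{BF14} can be seen by following one group from its reset to its next firing. Let $t_0,\dots,t_{m-1}$ be the successive firing intervals, and let $z_1,\dots,z_{m-1}$ be the states at which the group receives pulses. The variations of the intervals satisfy
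\[
\sum_{k=0}^{m-1}c_k\,\delta t_k=0,\qquad c_{m-1}=1,\qquad \frac{c_{k-1}}{c_k}=\frac{F(z_k)}{F(z_k+\eps)}.
\]
Thus the linearized dynamics is a product of companion matrices. If $\eps F'>0$, all the ratios are smaller than 1, which is the situation of the Key--Volkmer lemma used in \cite{BF14}. For the QIF field, the ratios cross 1 at $z_k=-\eps/2$. The identities below replace that lemma.

\subsection{Gap identities}
In this subsection, $F$ is a polynomial of degree at most 2. Define the {\bf gaps}
\[
g_k=x_{k+1}-x_k,\qquad k=0,\dots,m-1,
\]
which are positive on $X_m$. Define also
\[
\ell_a(t)=R_ta-a,\qquad \ell_b(t)=b-R_{-t}b,\qquad J(t)=\frac{1+\eps/\ell_b(t)}{1+\eps/\ell_a(t)}.
\]
The gap that a firing creates is $g'_0=\ell_a(t)+\eps$, and the one that it destroys is $g_{m-1}=\ell_b(t)+\eps$.

\begin{Lem}\label{TWOPOINT}
For $a\leq x<y\leq b$, the quantity $(y-x)/\sqrt{F(x)F(y)}$ depends only on the travel time $t$ from $x$ to $y$. Denoting it by $\sigma(t)$, we have
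\begin{equation}
\frac1{\ell_b(t)}-\frac1{\ell_a(t)}=\left(\frac1{F(b)}-\frac1{F(a)}\right)\int_t^T\frac{ds}{\sigma(s)^2},\qquad 0<t<T.
\label{SIGN}
\end{equation}
\end{Lem}
{\sl Proof.} Along two solutions $x<y$ of the differential equation, the assumption on the degree gives
\[
\frac{d}{dt}\log(y-x)=\frac{F(y)-F(x)}{y-x}=\frac{F'(x)+F'(y)}2=\frac{d}{dt}\log\sqrt{F(x)F(y)}.
\]
Two pairs with the same travel time are images of each other under the flow, so the first claim follows. It implies
\[
\left(\frac1{\ell_a}\right)'=-\frac{F(R_ta)}{\ell_a^2}=-\frac1{F(a)\sigma^2},
\qquad\text{and likewise}\qquad
\left(\frac1{\ell_b}\right)'=-\frac1{F(b)\sigma^2}.
\]
Since $\ell_a(T)=\ell_b(T)$, integration yields \eqref{SIGN}. \hfill $\Box$

\begin{Pro}\label{GAPS}
Assume that $x$ and $x'=Hx$ belong to $X_m$.

\noindent
{\rm (i)} The product $\Gamma=g_0g_1\cdots g_{m-1}$ satisfies
\begin{equation}
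|\det DH(x)|\,\frac{\Gamma(x)}{\Gamma(x')}=J(t).
\label{VOLUME}
\end{equation}
{\rm (ii)} If $m=4$, the alternating product $\chi=g_0g_2/(g_1g_3)$ satisfies
\begin{equation}
\chi(x)\chi(x')=\frac{F(a)}{F(b)J(t)}.
\label{ALTERN}
\end{equation}
\end{Pro}
{\sl Proof.} Lemma \ref{TWOPOINT} gives
\[
g'_{k+1}=\sqrt{r_kr_{k+1}}\;g_k,\qquad k=0,\dots,m-2.
\]
It also gives $\ell_a=\sigma F(a)\sqrt{r_0}$ and $\ell_b=\sigma F(b)/\sqrt{r_{m-1}}$. Since $g'_0/g_{m-1}=\ell_a/(J\ell_b)$, we obtain
\[
g'_0=\frac{F(a)}{F(b)J(t)}\sqrt{r_{m-1}r_0}\;g_{m-1}.
\]
So the gaps are shifted cyclically, and only one of them carries an extra factor. Multiplying these $m$ relations and using Lemma \ref{DET} proves \eqref{VOLUME}. In the alternating product all the $r_k$ cancel, which proves \eqref{ALTERN}. \hfill $\Box$

\subsection{Negligible sets of trajectories}
We return to a general $F$. The next statement is the measure-theoretic part of the argument of \cite{MS90}, with an arbitrary reference measure.

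\begin{Lem}\label{NULL}
{\rm (i)} Let $\mu$ be a measure on $X_m$ with positive continuous density, such that $\mu(\Omega_m)<\infty$. Assume that, for some $n\geq 1$, the Jacobian of $H^n$ with respect to $\mu$ exceeds 1 at every point of $\Omega_m$. Then $\Omega_m$ has Lebesgue measure zero.

\noindent
{\rm (ii)} Let $N_0\geq 1$, and assume that $\Omega_m$ has measure zero for every $m>N_0$. Then, for every $N$, almost every trajectory has at most $N_0$ groups after finitely many firings.
\end{Lem}
{\sl Proof.} (i) The map $H^n$ sends $\Omega_m$ injectively into itself. If $\mu(\Omega_m)$ were positive, a change of variables would give $\mu(H^n\Omega_m)>\mu(\Omega_m)$, which is impossible.

\noindent
(ii) Let $Z_m\subset X_m$ be the set of states whose trajectories keep more than $N_0$ groups forever. It is empty for $m\leq N_0$. For $m>N_0$, a point $x\in Z_m$ either belongs to $\Omega_m$, or undergoes a first absorption at some step $n$. In the second case, $\pi H^nx\in Z_{m'}$ for some $m'$ with $N_0<m'<m$ and some coordinate projection $\pi$. Each of the countably many maps $\pi H^n$ is a submersion on its open domain, so preimages of null sets are null. By induction on $m$, every $Z_m$ is null.

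Finally, almost every initial condition has distinct states, say $z_1<\dots<z_N$. The state after the first firing is a coordinate projection of $(R_tz_k+\eps)_{k<N}$, where $R_tz_N=b$. This is again a submersion, and the conclusion follows. \hfill $\Box$

\section{Analysis of the synchronizing regime}\label{S-SYNC}

\subsection{Quadratic fields}
Our first theorem contains part (i) of Conjecture \ref{CONJ}.

\begin{Thm}\label{SYNC}
Let $F$ be a polynomial of degree at most 2 that is positive on $[a,b]$, and assume that $\eps(F(a)-F(b))>0$. Then, for every $N$, almost every trajectory consists of a single group after finitely many firings.
\end{Thm}
The statement also covers Peskin's leaky oscillator, concave quadratic fields, and QIF fields with $S\leq 0$ that are positive between reset and threshold.
\smallskip

\noindent
{\sl Proof.} Let $m\geq 2$ be such that $\Omega_m$ is not empty, and let $\mu=dx/\Gamma(x)$. By \eqref{VOLUME}, the Jacobian of $H$ with respect to $\mu$ is $J(t)$. On $\Omega_m$ we have $1+\eps/\ell_a(t)>0$, because $g'_0>0$. Moreover, \eqref{SIGN} and the assumption give $\eps/\ell_b(t)>\eps/\ell_a(t)$. Hence $J(t)>1$ on $\Omega_m$.

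It remains to check that $\mu(\Omega_m)$ is finite. We first bound the last gap $g_{m-1}=\ell_b(t)+\eps$ from below on $\Omega_m$.
\begin{itemize}
\item[$\bullet$] If $\eps>0$, then $g_{m-1}>\eps$.
\item[$\bullet$] If $\eps<0$, then $g'_0>0$ means that $t>t_*$, where $t_*\in(0,T)$ is defined by $\ell_a(t_*)=-\eps$. Therefore $g_{m-1}>\ell_b(t_*)-\ell_a(t_*)$, and this constant is positive by \eqref{SIGN}.
\end{itemize}
Every other gap becomes the last one after at most $m-1$ steps. At each step it is multiplied by at most $\max F/\min F$. Thus all gaps are bounded below on $\Omega_m$, and $\mu(\Omega_m)<\infty$. Lemma \ref{NULL}, with $n=1$ and $N_0=1$, completes the proof. \hfill $\Box$

\subsection{Arbitrary fields}
For a general field, the sign condition does not imply synchronization. For example, assume that $F(a)>F(b)$ and that $F'>0$ at the point $R_{T/2}a$. For small $\eps>0$, the map $H$ on $X_2$ has a fixed point $x$ near $R_{T/2}a$. Its multiplier $-F(x-\eps)/F(x)$ lies in $(-1,0)$, so two groups can persist. However, the number of groups cannot be large.

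\begin{Thm}\label{BOUNDED}
Let $F$ be a positive $C^2$ function on $[a,b]$ with $F(a)\neq F(b)$. There exist $N_0$ and $\eps_0>0$, which depend only on $F$, $a$ and $b$, with the following property. Assume that $\eps(F(a)-F(b))>0$ and $\eps\geq-\eps_0$. Then, for every $N$, almost every trajectory has at most $N_0$ groups after finitely many firings.
\end{Thm}
In particular, no restriction is placed on the size of excitatory pulses.
\smallskip

\noindent
{\sl Proof.} The cancellations of Proposition \ref{GAPS} are no longer exact. We measure gaps in the phase variable and bound the total error by a distortion estimate of Denjoy type.

Extend $F$ to a $C^2$ function on $\R$ such that $F$, $1/F$, $F'$ and $F''$ are bounded. Let $\theta(x)=\int_a^xdy/F(y)$. In the phase $\theta$, the flow is a translation and the pulse is the map $K$ defined by $K(\theta(x))=\theta(x+\eps)$. We have $K'(\theta(x))=F(x)/F(x+\eps)$. Hence there is a constant $C$, independent of $\eps$, such that
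\[
|K(\varphi)-\varphi|\leq C|\eps|,\qquad |\log K'(\varphi)|\leq C|\eps|,\qquad |(\log K')'(\varphi)|\leq C|\eps|,\qquad\forall\varphi\in\R.
\]
Let $\delta_a=-K^{-1}(0)$ and $\delta_b=K(T)-T$. Then
\[
\delta_b-\delta_a=\int_b^{b+\eps}\frac{dx}{F}-\int_{a-\eps}^a\frac{dx}F=\eps\left(\frac1{F(b)}-\frac1{F(a)}\right)+O(\eps^2).
\]
So there are $c,\eps_0>0$ such that $\delta_b-\delta_a\geq c|\eps|$ whenever $|\eps|\leq\eps_0$ and the sign condition holds. We consider this case first.
\smallskip

\noindent
$\bullet$ {\sl The Jacobian of one step.} Let $\varphi_k=\theta(x_k)$ and $\gamma_k=\varphi_{k+1}-\varphi_k$, and let $\mu=d\varphi/(\gamma_0\cdots\gamma_{m-1})$.The phases before the pulse are $\psi_k=\varphi_k+t$, and they satisfy $t=\psi_0<\dots<\psi_{m-1}=T$. By the mean value theorem,
\[
\gamma'_{k+1}=K'(\eta_k)\gamma_k\quad(0\leq k\leq m-2),\qquad \gamma'_0=K(t)=K'(\eta)(t+\delta_a),
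\]
for some $\eta_k\in(\psi_k,\psi_{k+1})$ and some $\eta$. Moreover, $\gamma_{m-1}=t+\delta_b$. As in Lemma \ref{DET}, the Jacobian of $H$ in the phases is $\prod_{k=0}^{m-2}K'(\psi_k)$. Its Jacobian with respect to $\mu$ is therefore
\[
\widetilde J=\frac{t+\delta_b}{t+\delta_a}\cdot\frac1{K'(\eta)}\prod_{k=0}^{m-2}\frac{K'(\psi_k)}{K'(\eta_k)}.
\]
On $\Omega_m$ we have $t+\delta_a>0$, since $\gamma'_0>0$. The intervals $(\psi_k,\eta_k)$ are disjoint and contained in $[0,T]$. Hence
\begin{equation}
\log\widetilde J\geq\frac{\delta_b-\delta_a}{t+\delta_b}-C(1+T)|\eps|\geq|\eps|\left(\frac{c}{t+C|\eps|}-C(1+T)\right).
\label{ONESTEP}
\end{equation}

\noindent
$\bullet$ {\sl The Jacobian of a full cycle.} During $m$ steps, the group that starts at $a$ reaches $b$ and receives $m-1$ pulses. So the mean of the $m$ firing intervals is at most $T/m+C|\eps|$. By \eqref{ONESTEP} and Jensen's inequality, the logarithm of the Jacobian of $H^m$ is at least
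\[
m|\eps|\left(\frac{c}{T/m+2C|\eps|}-C(1+T)\right).
\]
We decrease $\eps_0$ and choose $N_0$ so that this is positive for all $m>N_0$ and $0<|\eps|\leq\eps_0$.
\smallskip

\noindent
$\bullet$ {\sl Conclusion.} On $\Omega_m$ we have $\gamma_{m-1}=t+\delta_b>\delta_b-\delta_a>0$. Every gap becomes the last one within $m-1$ steps, and each step multiplies it by at most $e^{C|\eps|}$. Thus $\mu(\Omega_m)<\infty$, and Lemma \ref{NULL} applies with $n=m$.

Finally, let $\eps>\eps_0$. A group must receive $m-1$ pulses without reaching $b$, so $\Omega_m$ is empty unless $(m-1)\eps_0<b-a$. It suffices to increase $N_0$ accordingly. \hfill $\Box$

\section{Attractors in the clustering regime}\label{S-LOCK}
From now on, $F(x)=x^2+S$. The following theorem disproves part (ii) of Conjecture \ref{CONJ}.

\begin{Thm}\label{COUNTER}
Let $(S,\eps,p)$ be either $(23,6,5)$ or $(7,-2,3)$. There exists $L>0$ such that, whenever
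\[
a\leq-L,\qquad b\geq L\qquad\text{and}\qquad \eps(a+b)>0,
\]
the firing map on $X_4$ has both an attracting fixed point and an attracting orbit of period $p$. The firing intervals along the latter are not all equal. For every $N\geq 4$, a non-empty open set of initial conditions converges to this orbit.
\end{Thm}
All the multipliers of these orbits lie strictly inside the unit disk. The conclusion therefore survives small changes of $S$ and $\eps$.

The proof starts from explicit cycles at infinite thresholds, where the multipliers lie on the unit circle. The two identities of Proposition \ref{GAPS} then show how the multipliers move when the thresholds become finite.

\subsection{The limit of infinite thresholds}
With $u=\sqrt S\cot(\sqrt S\,t)$, the flow reads
\[
R_tx=\frac{ux+S}{u-x}=-u+\frac{F(u)}{u-x}.
\]
Let $m=4$, $\alpha=-1/a$ and $\beta=1/b$. The condition $R_tx_3=b$ determines $u$, and the firing map is
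\begin{equation}
u=\frac{x_3+S\beta}{1-\beta x_3},\qquad x'_1=\eps+\frac{S\alpha-u}{1+\alpha u},\qquad x'_{k+1}=\eps-u+\frac{F(u)}{u-x_k}\quad(k=1,2).
\label{EXPLICIT}
\end{equation}
These expressions are smooth in $(x,\alpha,\beta)$ near every point $(x,0,0)$ with $x_1<x_2<x_3$. At $\alpha=\beta=0$ we have $u=x_3$, and the limit map is
\[
H_0x=\left(\eps-x_3,\ \ \eps-x_3+\frac{F(x_3)}{x_3-x_1},\ \ \eps-x_3+\frac{F(x_3)}{x_3-x_2}\right).
\]
Along an orbit $x^n$ of $H_0$, we use the coordinates $(u_{n-1},u_n,\xi_n)$ defined by
\[
x^n_1=\eps-u_{n-1},\qquad x^n_3=u_n,\qquad \xi_n=\frac{x^n_3-x^n_2}{x^n_2-x^n_1}.
\]
We also set $s_n=u_n+u_{n+1}-\eps=x_3^{n+1}-x_1^{n+1}$. The formula for $H_0$ is then equivalent to
\begin{equation}
\xi_{n+1}=\frac1{\xi_n},\qquad s_{n-1}s_n=(1+\xi_{n+1})F(u_n).
\label{LIMIT}
\end{equation}
By a {\bf cycle}, we mean a sequence $(u_n)$ of odd period $p$ such that
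\[
s_n>0\qquad\text{and}\qquad s_{n-1}s_n=2F(u_n),\qquad\forall n.
\]
A cycle defines a periodic orbit of $H_0$ with $\xi_n=1$. Let $v_n$ and $y_n$ be the variations of $u_n$ and $\log\xi_n$. The linearization of \eqref{LIMIT} along a cycle is
\begin{equation}
y_{n+1}=-y_n,\qquad \frac{v_{n-1}}{s_{n-1}}-d_nv_n+\frac{v_{n+1}}{s_n}=\frac{y_{n+1}}2,
\label{LINEAR}
\end{equation}
where
\[
d_n=\frac{2u_n}{F(u_n)}-\frac1{s_{n-1}}-\frac1{s_n}.
\]
Let $M$ be the matrix of the map $(v_0,v_1)\mapsto(v_p,v_{p+1})$ when $y_n=0$. Its determinant is $\prod_{n=1}^ps_n/s_{n-1}=1$. We say that the cycle is {\bf admissible} if
\begin{itemize}
\item[(1)] $|\text{tr}\,M|<2$, and
\item[(2)] there are a positive $p$-periodic sequence $(\phi_n)$ and a constant $\kappa>0$ such that
\[
\frac{\phi_{n-1}}{s_{n-1}}+d_n\phi_n+\frac{\phi_{n+1}}{s_n}=\kappa,\qquad\forall n.
\]
\end{itemize}

\subsection{Continuation to finite thresholds}
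\begin{Pro}\label{CONTINUE}
For every admissible cycle, there exists $L>0$ such that, for $a\leq-L$ and $b\geq L$, the map $H$ has a $p$-periodic orbit in $\Omega_4$. This orbit tends to the corresponding orbit of $H_0$ as $(\alpha,\beta)\to 0$. It is attracting if $\eps(a+b)>0$ and repelling if $\eps(a+b)<0$.
\end{Pro}
{\sl Proof.} Throughout, $o(1)$ refers to the limit $(\alpha,\beta)\to0$ with $\alpha,\beta>0$. Notice that $\alpha-\beta=\alpha\beta(a+b)$.
\smallskip

\noindent
$\bullet$ {\sl Existence.} By condition (1), two eigenvalues of $DH_0^p$ along the cycle are non-real and have modulus 1. Since $p$ is odd, the third one is $-1$. By condition (2), the corresponding solution of \eqref{LINEAR} is
\begin{equation}
v_n=(-1)^n\phi_n,\qquad y_n=2\kappa(-1)^n.
\label{MODE}
\end{equation}
No eigenvalue equals 1, so the implicit function theorem continues the orbit to small $(\alpha,\beta)$. Its coordinates remain bounded and distinct while $a\to-\infty$ and $b\to+\infty$. Hence it lies in $\Omega_4$. Its multipliers are a non-real pair $\lambda,\bar\lambda$ and a simple real eigenvalue $\nu=-1+o(1)$.
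\smallskip

\noindent
$\bullet$ {\sl The real multiplier.} The expression of the flow gives
\begin{equation}
\frac1{\ell_a}=\frac{u-a}{F(a)},\qquad \frac1{\ell_b}=\frac{u+b}{F(b)}.
\label{LENGTHS}
\end{equation}
Thus \eqref{ALTERN} reads $\chi(x)\chi(x')=A/B$, where
\[
A=F(a)+\eps(u-a),\qquad B=F(b)+\eps(u+b),\qquad B-A=(a+b)(b-a+\eps).
\]
Consider the solution of the linearized dynamics that starts from an eigenvector for $\nu$. Now let $v_n$ and $y_n$ denote the variations of $u$ and $\log\chi$ at step $n$ along this solution. The gaps $g_0$ and $g_3$ tend to infinity, so the differential of $\log\chi$ tends to that of $\log\xi$. With a suitable normalization, $v_n$ and $y_n$ therefore tend to \eqref{MODE} for $0\leq n\leq p$.

Differentiating the relation $\chi(x)\chi(x')=A/B$ gives
\[
y_n+y_{n+1}=\eps\,\frac{(a+b)(b-a+\eps)}{A_nB_n}\,v_n=\eps(\alpha^2-\beta^2)(1+o(1))\,v_n.
\]
We multiply by $(-1)^n$ and sum over $0\leq n<p$. Since $p$ is odd, the left side becomes $y_0+y_p=(1+\nu)y_0$. We obtain
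\begin{equation}
1+\nu=\eps(\alpha^2-\beta^2)\left(\frac1{2\kappa}\sum_{n=0}^{p-1}\phi_n+o(1)\right).
\label{NU}
\end{equation}

\noindent
$\bullet$ {\sl The non-real multipliers.} Multiplying \eqref{VOLUME} along the orbit gives $|\lambda|^2|\nu|=\prod_{n=0}^{p-1}J(t_n)$. By \eqref{LENGTHS}, we have $1/\ell_a=f(\alpha)$ and $1/\ell_b=f(\beta)$, where
\[
f(z)=\frac{z+uz^2}{1+Sz^2}.
\]
We have $f(0)=0$ and $f'(0)=1$, and $u$ remains bounded. The mean value theorem then gives $\log J(t_n)=-\eps(\alpha-\beta)(1+o(1))$. On the other hand, \eqref{NU} implies $\log|\nu|=(\alpha-\beta)\,o(1)$. Therefore
\begin{equation}
2\log|\lambda|=-\eps(\alpha-\beta)(p+o(1)).
\label{LAMBDA}
\end{equation}
For small $(\alpha,\beta)$, relations \eqref{NU} and \eqref{LAMBDA} show that all three multipliers lie inside the unit disk when $\eps(\alpha-\beta)>0$, and outside when $\eps(\alpha-\beta)<0$. \hfill $\Box$
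\medskip

\noindent
{\sl Proof of Theorem \ref{COUNTER}.} Appendix \ref{S-CYCLES} shows that the sequences
\[
(7,11,19,19,11)\ \text{ for }(S,\eps)=(23,6),\qquad (-1,3,3)\ \text{ for }(S,\eps)=(7,-2),
\]
are admissible cycles. It also provides a constant admissible cycle in each case. Proposition \ref{CONTINUE} yields the two attracting orbits. Along the orbit of period $p$, the variable $u=\sqrt S\cot(\sqrt S\,t)$ is not constant, so neither is the firing interval $t$.

Let $N\geq 4$. Place four oscillators on the trajectory of period $p$, shortly before a firing. Give the remaining $N-4$ oscillators distinct states, slightly below the leading oscillator if $\eps>0$, and slightly above $a$ if $\eps<0$. The first pulse absorbs these $N-4$ oscillators and no others, and the resulting point of $X_4$ lies on the periodic orbit. For all nearby initial conditions, the same absorptions occur, and the resulting point depends continuously on the initial condition. Hence a whole neighborhood converges to the orbit. \hfill $\Box$

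\section{Concluding remarks}\label{S-CONCL}
The two halves of Conjecture \ref{CONJ} rest on the same formula. By \eqref{SIGN} and \eqref{VOLUME}, the firing map expands the measure $dx/\Gamma$ in the synchronizing regime, preserves it when $a+b=0$, and contracts it in the clustering regime. Expansion is enough to force absorptions, whereas contraction does not single out one attractor. In the synchronizing regime, Proposition \ref{CONTINUE} turns the same cycles into repellers. So the exceptional set of Theorem \ref{SYNC} can contain periodic trajectories that are not phase-locked.

The counterexamples use four groups, pulses comparable to $\sqrt S$, and large thresholds. We have not computed $L$, and we do not decide whether part (ii) of the conjecture holds for three groups, or for fixed $N$ and sufficiently weak pulses. Nor do we treat pulses proportional to the size of the firing group. In that case the created and destroyed gaps involve different pulses, and the factor corresponding to $J$ need not stay on one side of 1.

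\appendix

\section{Verification of the cycles}\label{S-CYCLES}
When $y_n=0$, equation \eqref{LINEAR} reads $v_{n+1}=s_nd_nv_n-\frac{s_n}{s_{n-1}}v_{n-1}$.
\medskip

\noindent
$\bullet$ {\sl Excitatory pulses: $S=23$, $\eps=6$.} The data are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
n&0&1&2&3&4\\\hline
u_n&7&11&19&19&11\\
F(u_n)&72&144&384&384&144\\
s_n&12&24&32&24&12\\
d_n&\frac1{36}&\frac1{36}&\frac5{192}&\frac5{192}&\frac1{36}\\
\phi_n&57&90&224&224&90
\end{array}
\]
and $s_{n-1}s_n=2F(u_n)$ holds in every column. The orbit of $H_0$ is
\[
(-5,1,7)\to(-1,5,11)\to(-5,7,19)\to(-13,3,19)\to(-13,-1,11)\to(-5,1,7).
\]
The recurrence for the variations is
\[
v_2=\tfrac23v_1-2v_0,\quad v_3=\tfrac56v_2-\tfrac43v_1,\quad v_4=\tfrac58v_3-\tfrac34v_2,\quad v_5=\tfrac13v_4-\tfrac12v_3,\quad v_6=\tfrac13v_5-v_4.
\]
It yields
\[
M=\begin{pmatrix}\frac{71}{72}&\frac{13}{216}\\[1mm]-\frac7{54}&\frac{163}{162}\end{pmatrix},\qquad \text{tr}\,M=\frac{1291}{648}=2-\frac5{648}.
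\]
Condition (2) holds with $\kappa=\frac{199}{12}$. By the symmetry $n\mapsto-n$, it suffices to check $n=0,1,2$:
\[
\frac{90}{12}+\frac{57}{36}+\frac{90}{12}=\frac{57}{12}+\frac{90}{36}+\frac{224}{24}=\frac{90}{24}+\frac{5\cdot224}{192}+\frac{224}{32}=\frac{199}{12}.
\]

\noindent
$\bullet$ {\sl Inhibitory pulses: $S=7$, $\eps=-2$.} For $n=0,1,2$, the data are
\[
u=(-1,3,3),\quad F(u)=(8,16,16),\quad s=(4,8,4),\quad d=(-\tfrac34,0,0),\quad \phi=(3,8,8).
\]
Again $s_{n-1}s_n=2F(u_n)$, and the orbit of $H_0$ is
\[
(-5,-3,-1)\to(-1,1,3)\to(-5,-1,3)\to(-5,-3,-1).
\]
We have $v_2=-2v_0$, $v_3=-\frac12v_1$ and $v_4=-3v_3-v_2=2v_0+\frac32v_1$. Hence $\text{tr}\,M=\frac32$. Condition (2) holds with
\[
\kappa=\frac84-\frac94+\frac84=\frac34+\frac88=\frac74.
\]

\noindent
$\bullet$ {\sl Constant cycles.} Let $u=\eps+\sqrt{S+\eps^2/2}$ and $s=2u-\eps$. Then $s>0$ and $s^2=2F(u)$. Moreover, $\text{tr}\,M=sd=2\eps/s$, and the choice $\phi=1$ gives $\kappa=2u/F(u)$. In the two cases above, $(u,s)$ equals $(6+\sqrt{41},\,6+2\sqrt{41})$ and $(1,4)$ respectively. In both, $u>0$ and $|\eps|<s$, so the constant cycle is admissible.

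\end{document}
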